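# Storage capacity of the hierarchical Hopfield network and the threshold for robust retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hopfield model on Dyson's hierarchical lattice, with $p$ binary patterns and decay exponent $\sigma\in(1/2,1)$. Earlier work gave free-energy bounds and heuristic estimates of the capacity. We prove results on the true spontaneous Mattis magnetization, for serial and parallel retrieval alike. The number of patterns retrievable with any prescribed overlap is of order $(2\sigma-1)^{-2}$, independently of the size of the network. As $\sigma\downarrow1/2$, a nonzero overlap survives beyond every fixed multiple of this scale. At each $\sigma$ and each positive temperature, however, the overlap is exactly zero once $p$ exceeds a finite value, so a logarithmic load cannot be retrieved. Finally, for $\sigma\ge3/4$ and $p\ge2$, arbitrarily weak static synaptic noise destroys retrieval at all temperatures. The threshold $3/4$ is sharp.

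## Introduction

The classical theory of associative memory [1, 2] concerns networks in which all pairs of neurons interact with comparable strength. Dyson's hierarchical lattice [3] is a simple setting in which the strength depends on distance.

Agliari, Barra, Galluzzi, Guerra, Tantari and Tavani [4] placed the Hebb rule on this lattice, using the interpolation methods of [5]. They proved that the free energy has a thermodynamic limit, and derived lower bounds and approximations for serial and parallel retrieval. The resulting critical temperatures do not depend on $p$, and they argued that the load is at most logarithmic in the size. The companion papers [6, 7] add simulations and a signal-to-noise analysis. The latter predicts that retrieval stops at a finite load, of order $(2\sigma-1)^{-2}$ near $\sigma=1/2$.

A lower bound on the free energy does not establish order. As far as we know, neither a retrieval phase for $p\ge3$ nor a bound on the equilibrium capacity has been proved. We obtain the following for the spontaneous overlap $m^*$, with $\varepsilon=2\sigma-1$.

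1. If $p\varepsilon^2\to0$, then $m^*$ converges to the Curie–Weiss magnetization (Theorem 1).
2. At every temperature, $m^*\le C(p\varepsilon^2)^{-1/30}$ (Theorem 2).
3. If $p\varepsilon^2$ stays bounded and $\varepsilon\to0$, then $m^*>0$ at any fixed fraction of the mean-field critical temperature (Theorem 3). The signal-to-noise load therefore does not end the retrieval phase.
4. If $p\ge\exp(C_\sigma(1+\beta)^{1/\varepsilon})$, then $m^*=0$ (Theorem 4).
5. With static synaptic noise and $p\ge2$, we have $m^*=0$ for all $\sigma\ge3/4$. For all $\sigma<3/4$, two patterns are retrieved at low temperature and weak noise (Theorem 5).

Several tools are borrowed. Lemma 2 combines Dyson's comparison of successive levels with concentration of measure, as Okuyama and Ohzeki did for the hierarchical random-field model [8]. A related comparison for spin glasses appears in [9]. Theorem 3 uses the relative-entropy method of [10, 11]. Theorem 5 adapts the Imry–Ma and Aizenman–Wehr arguments [12, 13] to the noise of Sompolinsky [14]. Random-field effects between patterns were found earlier in the Kac–Hopfield chain [15].

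Section 1 treats the model of [4] and Section 2 adds synaptic noise. Section 3 lists what remains open. Appendix A collects the standard estimates (A1)–(A4).

## 1. Analysis of the hierarchical Hopfield model

There are $N=2^k$ neurons $S_i=\pm1$. A block of level $l$ is a dyadic interval of $2^l$ sites, and $d(i,j)$ is the lowest level of a block containing $i$ and $j$. The vectors $\xi_i=(\xi_i^1,\dots,\xi_i^p)$ are independent and uniform on $\{-1,1\}^p$. For a block $B$ put
$$M_B=\sum_{i\in B}\xi_iS_i,\qquad m_B=M_B/|B|.$$
For the whole network we write $M$ and $m$.

**Definition 1.** Let $J_l=2^{-2\sigma l}$, let $\gamma\in[0,1]$, and let $g_{ij}$ be independent standard Gaussians. The Hamiltonian is given by
$$-H_k=\frac12\sum_{l=1}^kJ_l\sum_{B\text{ of level }l}\big(|M_B|^2-p|B|\big)+\gamma\sum_{i<j}J_{d(i,j)}\,g_{ij}S_iS_j .$$

For $\gamma=0$ this is the model of [4], up to an additive constant. **Theorems 1–4 concern $\gamma=0$.** We set
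$$\varepsilon=2\sigma-1,\qquad c_l=\sum_{j>l}2^{-j\varepsilon}=2^{-l\varepsilon}c_0,\qquad \frac1\varepsilon\le c_0\le\frac1{\varepsilon\log2}.$$
The mean-field critical temperature of [4] is $c_0$. The Hebbian part of $-H_k$ equals $\sum_{i<j}K_{ij}\,\xi_i\cdot\xi_j\,S_iS_j$, where $J_{d(i,j)}\le K_{ij}\le2J_{d(i,j)}$ and $\sum_jK_{ij}\le c_0$.

For a stimulus $y\in\mathbb R^p$ and $0<\beta<\infty$, let
$$F_k(y)=\beta^{-1}\log\sum_Se^{\beta(-H_k+y\cdot M)},\qquad f_k(y)=N^{-1}\mathbb EF_k(y).$$
Brackets denote Gibbs averages, and $\mathrm{Ent}$ denotes Shannon entropy. Constants $C$ are universal unless stated otherwise.

### 1.1 The thermodynamic limit

By (A2), the terms of level $l$ have expected maximum at most $Cp2^{-l\varepsilon}$ per site in absolute value. Hence $f=\lim f_k$ exists, as shown in [4], and
$$\sup_y|f(y)-f_k(y)|\le Cp\,c_k.\tag{1}$$
The function $f$ is convex and invariant under signed permutations of the coordinates.

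**Definition 2.** The spontaneous Mattis magnetization is
$$m^*=\lim_{h\downarrow0}\frac{f(he_1)-f(0)}h .$$

This number also describes parallel retrieval.

**Proposition 1.** Assign any pattern $\mu(B)$ to each block $B$ of level $l$, and apply the stimulus $he_{\mu(B)}$ on $B$. Let $l\to\infty$, with arbitrary $k\ge l$, and then $h\downarrow0$. The mean overlap of the blocks with their assigned patterns tends to $m^*$.

*Proof.* Deleting the levels above $l$ changes the free energy per site by at most $Cpc_l$, and leaves $f_l(he_1)$. The limit is therefore $f(he_1)$. By convexity, limit points of the $h$-derivatives lie between the one-sided derivatives of $f(he_1)$. Both of these tend to $m^*$ as $h\downarrow0$. ∎

**Lemma 1.** For every $h>0$,
$$\limsup_k\mathbb E\langle\|m\|_\infty\rangle_{y=0}\le m^*\le\liminf_k\mathbb E\langle m^1\rangle_{y=he_1}.$$

*Proof.* The second inequality is convexity. For the first, Jensen's inequality gives
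$$hN\langle\|m\|_\infty\rangle\le\beta^{-1}\log(2p)+\max_{\mu,\pm}\,[F_k(\pm he_\mu)-F_k(0)].$$
Apply (A3), divide by $hN$, and let $k\to\infty$ and then $h\downarrow0$. ∎

Let $\rho_l=\mathbb E\langle|m_B|^2\rangle$ for a block $B$ of level $l$ in the network of size $2^k$. By convexity, $\rho_l$ is non-increasing in $l$.

**Lemma 2.** If $\|y\|_1\le c_0$ and $1\le l<k$, then
$$\rho_l-\rho_{l+1}\le C(c_0+\beta^{-1})\,p^{3/2}\,l\,2^{-l(1/2-\varepsilon)}.$$

*Proof.* Put $n=2^l$ and $c=\sum_{l<j\le k}2^{-j\varepsilon}\ge2^{-l\varepsilon}/2$. We omit the constant terms of the levels above $l$.

Replace all terms of those levels by $\frac{cn}2\sum_b|m_b|^2$, summed over the blocks $b$ of level $l$. Call the resulting free energy per site $\hat f$. Jensen's inequality and (A2) give
$$\hat f-f_k\ge\tfrac c2(\rho_l-\rho_{l+1})-C2^{-l/2}.$$

Let $\Phi(w)=F_l(y+cw)-cn|w|^2/2$. The inequality $|m_B|^2\ge2w\cdot m_B-|w|^2$ gives $f_k\ge\max_w\mathbb E\Phi(w)/n$. Here the centred noise above level $l$ is dropped by Jensen's inequality.

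That inequality is an equality at $w=m_b$, and $m_b$ takes at most $(n+1)^p$ values. Maximizing over these values and using (A3),
$$\hat f\le\frac{\mathbb E\max_w\Phi(w)}n+\frac{p\log(n+1)}{\beta n}\le f_k+C(c_0+\beta^{-1})\,p^{3/2}\,l\,2^{-l/2}.$$
Combine the two bounds on $\hat f$ and divide by $c/2$. ∎

In the next lemma and in Theorems 1 and 3, the symbol $o(\cdot)$ refers to $\varepsilon\to0$, taken after $k\to\infty$.

**Lemma 3.** Suppose $\gamma=0$, $p=O(c_0^2)$, $\beta^{-1}=O(c_0)$ and $\|y\|_1\le1$. For fixed $l\ge0$, the terms of the levels above $l$ contribute at most
$$C\sqrt p\,2^{-l/2}+\tfrac12c_0\rho_k+o(c_0)$$
to $\mathbb E\langle-H_k\rangle/N$.

*Proof.* Let $l_0=\lceil20\log_2c_0\rceil$. By (A1), the levels in $(l,l_0]$ contribute at most $C(\sqrt p\,2^{-l/2}+l_0)$. The higher levels contribute at most $c_0\rho_{l_0}/2$. Summing Lemma 2 gives $\rho_{l_0}\le\rho_k+o(1)$. ∎

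### 1.2 The mean-field scenario

Let $m_\theta$ be the largest solution of $x=\tanh(\theta x)$, with $m_\infty=1$.

**Theorem 1.** If $p\varepsilon^2\to0$ and $\beta c_0\to\theta_0\in(0,\infty]$, then $m^*\to m_{\theta_0}$.

*Proof.* Since $p\ge1$, we have $\varepsilon\to0$. Write $\theta=\beta c_0$ and
$$\psi(x)=\theta^{-1}\log(2\cosh\theta x),\qquad \varphi(w)=\mathbb E\psi(w\cdot\xi_1)-\tfrac12|w|^2,\qquad \varphi^*=\max_x\big[\psi(x)-\tfrac12x^2\big].$$
Fix $y=he_1$ with $0\le h\le1$. In the Gibbs variational principle, take independent spins with means $m_\theta\xi_i^1$. The other patterns then contribute zero on average, so $f(y)\ge c_0\varphi^*-C$.

For an upper bound, the number of configurations with $m=w$ is at most $\exp\big(\theta\sum_i\psi(w\cdot\xi_i)-\theta N|w|^2\big)$, and $m$ takes at most $(N+1)^p$ values. This bounds the entropy. Lemma 3 with $l=0$ bounds the energy. With the uniform law of large numbers, we obtain
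$$f(y)\le c_0\liminf_k\mathbb E\langle\varphi(m)\rangle+o(c_0).$$

The function $t\mapsto\psi(\sqrt t)$ is strictly concave, so
$$\varphi(w)\le\psi(|w|)-\tfrac12|w|^2\le\varphi^*.\tag{2}$$
Therefore $\varphi^*-\varphi(m)\to0$ in probability.

Consider any deterministic sequence $w$ with $\varphi^*-\varphi(w)\to0$. The second inequality in (2) forces $|w|\to m_{\theta_0}$. The variables $X=w\cdot\xi_1$ are then uniformly subgaussian. Every limit law of $X$ gives equality in the first inequality of (2), so it satisfies $|X|=m_{\theta_0}$. This includes $\theta_0=\infty$, where $\psi(x)=|x|$. Since
$$\mathbb EX^4=3|w|^4-2\sum_\mu w_\mu^4,$$
we get $\sum_\mu w_\mu^4\to m_{\theta_0}^4$, and hence $\|w\|_\infty\to m_{\theta_0}$.

Thus $\|m\|_\infty\to m_{\theta_0}$ in probability, both for $h=0$ and for $h=1$. Lemma 1 completes the proof. ∎

### 1.3 The non-mean-field scenario

At larger loads the other patterns freeze the network. The surviving configurations are too few to have a large overlap with the first pattern.

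**Theorem 2.** For all $\sigma$, $p$ and $\beta$, we have $m^*\le C(p\varepsilon^2)^{-1/30}$.

*Proof.* We may assume that $x=c_0/\sqrt p$ is small. Let $U$ be the part of $-H_k$ due to patterns $2,\dots,p$. Let $\nu\propto e^{\beta'U}$ with the auxiliary inverse temperature $\beta'=x^{1/3}/c_0$. Put $\delta=x^{2/3}$.

*Step 1: for large $k$, $\mathbb E\,\mathrm{Ent}(\nu)\le C\delta^{1/5}N$.* In this step the vectors $\xi_j$ omit their first coordinate.

Apply (A4) to the sign $\xi_i^\mu$ and to $Y_i^\mu=S_i\sum_jK_{ij}\xi_j^\mu S_j$, which satisfies $\beta'|Y_i^\mu|\le1$. We have $\sum_{i,\mu}\xi_i^\mu Y_i^\mu=2U$, and $\mathbb E\max U\le CN\sqrt p$ by (A1). For two replicas $S,S'$ of $\nu$, put $d_j=S_iS_j-S_i'S_j'$. Then
$$\mathbb E\Big\langle\Big|\sum_jK_{ij}d_j\xi_j\Big|^2\Big\rangle\le\frac{C\sqrt p}{\beta'}=Cp\delta.\tag{3}$$

Let $B\ni i$ have size $n\in[p^{1/3},2p^{1/3})$. Bounding each level by (A1), the part of the sum in (3) with $j\notin B$ has mean square at most $C(p/n+c_0^2)\le Cp\delta$.

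Again by (A1), the square of the part with $j\in B$ is at least $(p-1)\sum_{j\in B}K_{ij}^2d_j^2$, minus an error of mean at most $Cp^{2/3}\le Cp\delta$. Hence
$$\sum_{j\in B}K_{ij}^2\,\mathbb E\langle d_j^2\rangle\le C\delta.$$

Take the block $b\ni i$ of size $n'\in[\delta^{-1/5},2\delta^{-1/5})$, which lies in $B$. On $b$ we have $K_{ij}\ge n'^{-2}$, so the average of $\mathbb E\langle d_j^2\rangle$ over $j\in b$ is at most $C\delta n'^3$.

The entropy of the sign $S_iS_j$ is at most $\langle d_j^2\rangle^{1/2}$. The spins in $b$ are determined by $S_i$ and these signs. By subadditivity, the mean entropy per site is at most
$$\frac{\log2}{n'}+C(\delta n'^3)^{1/2}\le C\delta^{1/5}.$$

*Step 2: an information bound.* Let $G$ be the true Gibbs measure with stimulus $he_1$, where $0<h\le c_0/2$. Its exponent is $\beta(U+V)$ with $|V|\le c_0N$.

Fix patterns $2,\dots,p$. Let $\bar G$ and $\bar m$ be the averages of $G$ and $\langle m^1\rangle$ over $\xi^1$. Let $I$ be the mutual information between $\xi^1$ and $S$. The entropy inequality gives $tN\bar m\le I+N\log\cosh t$ for all $t$. Thus $I\ge N\bar m^2/2$.

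If $\beta\le2\beta'$, compare $G$ with the measure proportional to $e^{\beta U}$, which does not depend on $\xi^1$. This gives $I\le2\beta c_0N\le4x^{1/3}N$.

If $\beta\ge2\beta'$, the variational principles for $G$ and for $\nu$ give
$$\bar G(U)\ge\max U-2c_0N-\beta^{-1}\mathrm{Ent}(\bar G),\qquad \mathrm{Ent}(\bar G)+\beta'\bar G(U)\le\mathrm{Ent}(\nu)+\beta'\max U.$$
Hence $I\le\mathrm{Ent}(\bar G)\le2\,\mathrm{Ent}(\nu)+4x^{1/3}N$.

In both cases $(\mathbb E\langle m^1\rangle)^2\le Cx^{2/15}$. Now apply Lemma 1. ∎

**Corollary 1.** For each $\eta\in(0,1)$ there are $a_\eta,A_\eta>0$ with the following properties. If $p\le a_\eta\varepsilon^{-2}$, then $m^*\ge\eta$ at some temperature. If $p\ge A_\eta\varepsilon^{-2}$, then $m^*<\eta$ at every temperature.

The first statement follows from Theorem 1 with $\theta_0=\infty$, and the second from Theorem 2. The overlap nevertheless remains positive on this whole scale.

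**Theorem 3.** Fix $\alpha<\infty$ and $\theta>1$. For all sufficiently small $\varepsilon$, all $p\le\alpha c_0^2$ and $\beta=\theta/c_0$, we have $m^*>0$.

*Proof.* Suppose that $m^*=0$ along a sequence with $\varepsilon\to0$. By Lemma 1, $\rho_k\to0$ at zero stimulus.

Let $\phi_l(h)$ be the free energy per site of an isolated block of level $l$ whose Hamiltonian contains only patterns $2,\dots,p$, under the stimulus $he_1$. We bound its response to $h$ from above and from below.

*Step 1: upper bound on the response.* Fix $l$. Jensen's inequality and Lemma 3 give
$$f(0)\le\phi_l(0)+C\sqrt p\,2^{-l/2}+o(c_0).$$

For a lower bound on $f(0)$, use $(m_B^1)^2\ge2xm_B^1-x^2$ above level $l$, and $(m_B^1)^2\ge0$ at the other levels. Then take the product of the isolated block measures as a trial state. For $\mu\ge2$, the terms joining different blocks have mean zero, because reversing $\xi^\mu$ on a block leaves its measure unchanged. The remaining terms above level $l$ are bounded by (A1). This gives
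$$f(0)\ge\phi_l(c_lx)-\tfrac12c_lx^2-C(\sqrt p\,2^{-l/2}+1).$$
Therefore, for fixed $x$ and $l$,
$$\phi_l(c_lx)-\phi_l(0)\le c_0\big(\tfrac12x^2+C\sqrt\alpha\,2^{-l/2}+o(1)\big).\tag{4}$$

*Step 2: the isolated block is not frozen.* We claim that for each $\eta\in(0,1)$ there is $r_0=r_0(\eta,\alpha,\theta)$ with the following property. For every fixed $l>r_0$ and all small $\varepsilon$,
$$\mathbb E\langle S_i\rangle^2\le\eta\qquad\text{whenever }0\le\beta h\le2^{-r_0}.\tag{5}$$

Suppose (5) fails. Let $\langle\cdot\rangle_r$ be the Gibbs average conditioned on the spins outside the level-$r$ block of $i$. Let $z_r$ be the mean of $\langle S_i\rangle_r^2$ over the disorder and those spins. Then $z_r$ is non-increasing and exceeds $\eta$.

Take $r_0=D^2$ with $D$ a large integer. There are levels $r$ and $r'=r+D\le r_0$ with $z_r-z_{r'}\le1/D$. On a block $B$ of level $r'$, define
$$Q=|B|^{-1}\sum_{i\in B}\langle S_i\rangle_{r'}\,S_i .$$
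Its conditional mean $\langle Q\rangle_{r'}$ lies in $[0,1]$ and has expectation $z_{r'}>\eta$.

For $i,j$ in different level-$r$ blocks of $B$, we have $\mathrm{Cov}_{r'}(S_i,S_j)=\mathrm{Cov}_{r'}(\langle S_i\rangle_r,S_j)$. Its expected absolute value is at most $D^{-1/2}$. So the expected conditional variance of $Q$ is at most $2D^{-1/2}$.

By Markov's and Chebyshev's inequalities, with probability at least $\eta/4$ the conditional measure gives $\{Q\le0\}$ a weight at most $\pi=32\eta^{-3}D^{-1/2}$. Let $\mathcal D$ be the relative entropy of the conditional measure with respect to its image under $S_B\mapsto-S_B$. This map reverses $Q$, so
$$\mathbb E\mathcal D\ge\tfrac\eta4\big[(1-\pi)\log(1/\pi)-\log2\big].\tag{6}$$

On the other hand,
$$\mathcal D=2\beta\Big\langle hM_B^1+\sum_{\mu\ge2}Y_\mu\Big\rangle_{r'},\qquad Y_\mu=\sum_{i\in B,\,j\notin B}K_{ij}\xi_i^\mu\xi_j^\mu S_iS_j .$$
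The stimulus term is at most $2$. For fixed $S$, the $Y_\mu$ are independent and bounded by a constant $C_l$, and $\mathbb EY_\mu^2=\sum K_{ij}^2\le C$. The number of configurations depends only on $l$, so
$$\mathbb E\max_S\sum_\mu Y_\mu^2\le Cp+C_l\sqrt p .$$

Since $\beta\to0$, we have $\beta|Y_\mu|\le1$ for small $\varepsilon$. Apply (A4) to the global sign of $\xi^\mu$ on $B$. It gives $\mathbb E\mathcal D\le2+C\alpha\theta^2+o(1)$. This contradicts (6) for a large $D$ that does not depend on $l$, and proves (5).

*Step 3: lower bound on the response.* Applying (A4) to $\xi_i^1$ and using (5),
$$\phi_l'(h)\ge\beta h\,e^{-4\beta h}(1-\eta).$$
Choose $\eta$ with $\theta(1-\eta)>1$. Then choose $x>0$ with $\theta x\le2^{-r_0}$ and $\kappa:=\theta(1-\eta)e^{-4\theta x}>1$. Integration gives
$$\phi_l(c_lx)-\phi_l(0)\ge c_0\big(\tfrac12\kappa x^2-o(1)\big).$$
For large fixed $l$ this contradicts (4). ∎

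### 1.4 The blackout scenario

We now show that the overlap vanishes exactly at a finite load.

**Theorem 4.** For each $\sigma$ there is $C_\sigma$ such that, if $p\ge\exp(C_\sigma(1+\beta)^{1/\varepsilon})$, then
$$f_k(he_1)-f_k(0)\le C_{\beta,\sigma}\,(h^{5/4}+N^{-1})\qquad\text{for all }k\text{ and }0<h\le1.$$
In particular $m^*=0$.

The constant does not depend on $p$, so the bound also covers loads that grow with $N$, such as $p\asymp\log N$. It also shows that, for large $p$, retrieval requires a temperature at most $C'_\sigma(\log p)^{-\varepsilon}$.

*Proof.* We work at $y=0$. For blocks $b$ of level $l$ and size $n$, put $x_b=M_b/\sqrt n$ and $X_b=(x_b^1)^2$. The interaction between two such blocks is $\kappa_{bb'}\,x_b\cdot x_{b'}$, where $\kappa_{bb'}\ge0$ and $\sum_{b'}\kappa_{bb'}\le c_l$.

Let $A(l,\lambda)\ge1$ be the smallest $A$ such that
$$\mathbb E\big\langle e^{\lambda\sum_{b\in\mathcal A}X_b}\big\rangle\le A^{|\mathcal A|}$$
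for every family $\mathcal A$ of level-$l$ blocks. It is finite because $X_b\le n$. We use two inequalities.

First, for $0\le t_b\le\lambda$,
$$\mathbb E\big\langle e^{\sum_bt_bX_b}\big\rangle\le A(l,\lambda)^{\sum_bt_b/\lambda}.\tag{7}$$
To see this, write $t_b=\lambda\int_0^1\mathbf 1\{t_b>\lambda u\}\,du$ and apply Hölder's inequality.

Second, let $\xi'$ be obtained from $\xi$ by an independent random signed permutation of the patterns in each level-$l$ block. This preserves the law of the patterns and the couplings inside each block. Put $\Delta=H_k(\xi)-H_k(\xi')$. For $\Theta\ge0$, Jensen's inequality gives
$$\langle\Theta\rangle_{\xi'}=\frac{\langle\Theta e^{\beta\Delta}\rangle_\xi}{\langle e^{\beta\Delta}\rangle_\xi}\le\langle\Theta e^{\beta\Delta}\rangle_\xi\,\langle e^{-\beta\Delta}\rangle_\xi .$$
Hölder's inequality with exponents $2,4,4$ then yields
$$\mathbb E\langle\Theta(\xi,S)\rangle_\xi\le\big(\mathbb E\langle\Theta(\xi',S)^2\rangle_\xi\big)^{1/2}\big(\mathbb E\langle e^{4\beta|\Delta|}\rangle_\xi\big)^{1/2}.\tag{8}$$
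On the right, the signed permutations are independent of $(\xi,S)$.

*Step 1: if $\beta c_l\le1/256$ and $p\ge100e^n$, then $A:=A(l,1/16)\le3/2$.* Define
$$\Gamma_b=\max_{S_b}\frac1p\sum_\mu e^{(x_b^\mu)^2/8}.$$
For fixed $S_b$ the summands are independent, lie in $[1,e^{n/8}]$, and have mean at most $2/\sqrt3$. Hoeffding's inequality gives
$$\mathbb P(\Gamma_b>1.3)\le2^n\exp(-pe^{-n/4}/25),$$
and hence $\mathbb E\Gamma_b\le3/2$. The variables $\Gamma_b$ are independent.

In each $a\in\mathcal A$, exchange pattern $1$ with an independent uniform pattern $\mu_a$. Take $\Theta=\exp(\frac1{16}\sum_{a\in\mathcal A}X_a)$. Averaging over the $\mu_a$ gives $\mathbb E\langle\Theta(\xi',S)^2\rangle\le(3/2)^{|\mathcal A|}$.

Only the exchanged coordinates enter $\Delta$, so
$$|\Delta|\le\sum_bt_bX_b+\sum_{a\in\mathcal A}Z_a,\qquad Z_a=\sum_{b\ne a}\kappa_{ab}\big[(x_a^{\mu_a})^2+(x_b^{\mu_a})^2\big].$$
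Here $t_b$ is the sum of $\kappa_{bb'}$ over the pairs $\{b,b'\}$ that meet $\mathcal A$. Thus $t_b\le c_l$ and $\sum_bt_b\le2c_l|\mathcal A|$. By (7),
$$\mathbb E\big\langle e^{8\beta\sum_bt_bX_b}\big\rangle\le A^{|\mathcal A|}.$$

Next write $8\beta Z_a=\sum_bs_{ab}(x_b^{\mu_a})^2/8$. All row and column sums of $(s_{ab})$ are at most $128\beta c_l\le1$. By Hölder's inequality, the average of $e^{8\beta Z_a}$ over $\mu_a$ is at most $\prod_b\Gamma_b^{s_{ab}}$. Independence and Jensen's inequality give
$$\mathbb E\big\langle e^{8\beta\sum_aZ_a}\big\rangle\le(3/2)^{|\mathcal A|}.$$

Cauchy–Schwarz and (8) now give $A\le(3/2)^{3/4}A^{1/4}$, that is, $A\le3/2$.

*Step 2: let $L=2^D$. If $A(l,\lambda)\le2$ and $16\beta c_lL\le\lambda$, then $A(l+D,\lambda/32)\le2$.* Let $\mathcal A$ be a family of blocks of level $l+D$. Multiply pattern $1$ by an independent sign $\tau_b$ in each of their $L|\mathcal A|$ sub-blocks of level $l$.

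Then $|\Delta|\le\sum_bt_bX_b$ with $t_b\le c_l$ and $\sum_bt_b\le2c_lL|\mathcal A|$. By (7), $\mathbb E\langle e^{4\beta|\Delta|}\rangle\le2^{|\mathcal A|/2}$.

For $B\in\mathcal A$, the transformed variable is $X_B'=L^{-1}(\sum_{b\subset B}\tau_bx_b^1)^2$. Put $Q_B=\sum_{b\subset B}X_b$. If $Q_B\le4L/\lambda$, the subgaussian bound for Rademacher sums gives $\mathbb E_\tau e^{\lambda X_B'/16}\le\sqrt2$. Otherwise we use $X_B'\le Q_B$. In either case
$$\mathbb E_\tau e^{\lambda X_B'/16}\le\sqrt2+e^{-15L/4}e^{\lambda Q_B}.$$

Take $\Theta=\exp(\frac\lambda{32}\sum_{B\in\mathcal A}X_B)$. Expanding the product over $B$ and using $A(l,\lambda)\le2$,
$$\mathbb E\langle\Theta(\xi',S)^2\rangle\le\big(\sqrt2+2^Le^{-15L/4}\big)^{|\mathcal A|}\le2^{|\mathcal A|}.$$
Inequality (8) proves the claim.

*Step 3: iteration.* Choose $D=\lceil10/\varepsilon\rceil$. Let $l_0\ge0$ be the least level with $\beta c_{l_0}\le1/(256L)$. For a suitable $C_\sigma$, the hypothesis on $p$ makes Step 1 apply at $l_0$.

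Each application of Step 2 divides $\lambda$ by $32$ and $c_l$ by at least $1024$, so its hypothesis persists. At every level $l=l_0+jD\le k$ we obtain $A(l,\lambda)\le2$ for some $\lambda\ge n^{-\varepsilon/2}/16$, where $n=2^l$.

Since $\beta hM_b^1\le\lambda X_b+\beta^2h^2n/(4\lambda)$, Jensen's inequality gives
$$f_k(he_1)-f_k(0)\le\frac{\log2}{\beta n}+4\beta h^2n^{\varepsilon/2}.$$
Take the largest available $n\le\min(h^{-3/2},N)$. If there is none, the trivial bound $f_k(he_1)-f_k(0)\le h$ suffices. ∎

## 2. Analysis of the model with synaptic noise

We now allow $\gamma>0$. On a block of $n$ neurons, the noise favours one pattern over another by an amount of order $\sqrt n$. Changing the retrieved pattern on that block costs an energy of order $n^{2-2\sigma}$. These orders agree at $\sigma=3/4$.

**Theorem 5.**

(a) If $\sigma\ge3/4$, $p\ge2$ and $\gamma>0$, then $m^*=0$ for every $\beta$.

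(b) If $\sigma<3/4$ and $p=2$, then $m^*\to1$ as $\beta\to\infty$ and $\gamma\to0$.

In this section constants may depend on $p$ and $\sigma$.

### 2.1 The fragile scenario

*Proof of (a).* Let $\mathcal K$ be the subdifferential of $f$ at $0$. It is compact and invariant under signed permutations, and
$$f(y)=f(0)+\max_{v\in\mathcal K}v\cdot y+o(|y|).$$
Let $w\in\mathcal K$ have maximal norm. We must show that $w=0$.

Apply the stimulus $t_kw$, with $t_k=2^{-k\varepsilon/2}$. Fix a block $\Lambda$ of level $r$. Let $e_\Lambda$ be the maximal absolute value of the sum of all terms of the energy that involve $\Lambda$ and are not in its isolated Hamiltonian $H_r$. By (A2),
$$\mathbb Ee_\Lambda\le C|\Lambda|(2^{-r\varepsilon}+t_k).\tag{9}$$

*Step 1: local overlaps are close to $w$.* We claim that, for each $\eta>0$ and all large $l$,
$$\lim_{r\to\infty}\limsup_{k\to\infty}\mathbb P\Big(\operatorname*{avg}_{b\subset\Lambda}|m_b-w|^2>\eta\Big)=0.\tag{10}$$
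The average is over blocks of level $l$, and $\mathbb P$ is the joint law of disorder and spins.

Put $n=2^l$, $\Psi(v)=(|v|-|w|)^+$ and $W=n\sum_{b\subset\Lambda}\Psi(m_b)$. For $s>0$,
$$e^{\beta sn\Psi(m_b)}\le1+\sum_ue^{\beta s(u\cdot M_b-n|w|)},$$
where $u$ ranges over the at most $(n+1)^p$ possible directions of $M_b$. By (A3) and (1), an isolated block satisfies
$$\frac1{\beta n}\mathbb E\log\big\langle e^{\beta sn\Psi(m_b)}\big\rangle\le\max_{|u|=1}\big[f(su)-f(0)-s|w|\big]^++o_l(1)=o(s)+o_l(1).$$

Restoring the levels between $l$ and $r$ costs $O(2^{-l\varepsilon})$ per site. So for the isolated block $\Lambda$, the variable $(\beta|\Lambda|)^{-1}\log\langle e^{\beta sW}\rangle$ has mean at most $o(s)+o_l(1)$. It concentrates as $r\to\infty$, by (A3). Restoring the exterior and the stimulus changes it by at most $2e_\Lambda/|\Lambda|$.

Given $\eta'>0$, take $s$ small and then $l$ large. The exponential Markov inequality gives $W\le\eta'|\Lambda|$ with probability tending to one in the limits of (10). On that event $\operatorname{avg}|m_b|^2\le|w|^2+C\eta'$.

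Since $\Psi(m_\Lambda)\le W/|\Lambda|$ and $\eta'$ is arbitrary, $(m_\Lambda\cdot w-|w|^2)^+\to0$ in mean. On the other hand, convexity and (1) give
$$\mathbb E\langle m_\Lambda\cdot w\rangle\ge\frac{f_k(t_kw)-f_k(0)}{t_k}\ge|w|^2-Ct_k .$$
Hence $m_\Lambda\cdot w\to|w|^2$ in probability. Expanding the square proves (10).

*Step 2: comparison of two patterns.* Let $R$ be a signed permutation. Step 1 also applies to $Rw$. Put $F^+=F_k(t_kw)$ and $F^-=F_k(t_kRw)$. Fix indices $\mu,\nu$ and let
$$D=w_\mu w_\nu-(Rw)_\mu(Rw)_\nu .$$
Write each block $B\subset\Lambda$ of level $l+1$ as $B'\cup B''$, and define
$$\zeta=\sqrt{\frac2{n|\Lambda|}}\;\sum_B\sum_{i\in B',\,j\in B''}g_{ij}\,\xi_i^\mu\xi_j^\nu .$$
Given the patterns, $\zeta$ is a standard Gaussian coordinate of $g$. Set $\Xi(x)=\mathbb E[F^+-F^-\mid\zeta=x]$.

Each of $F^\pm$ is the free energy of the isolated block $\Lambda$ plus a term independent of $\zeta$, up to an error bounded by the corresponding $e_\Lambda$. That bound is also independent of $\zeta$. Since $\varepsilon\ge1/2$, inequality (9) gives, for all $X>0$,
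$$\limsup_k|\Xi(X)-\Xi(-X)|\le C\sqrt{|\Lambda|}.\tag{11}$$

Direct differentiation gives
$$\partial_\zeta F^\pm=\gamma J_{l+1}\sqrt{n|\Lambda|/2}\;\Big\langle\operatorname*{avg}_Bm_{B'}^\mu m_{B''}^\nu\Big\rangle^\pm .$$
The Gaussian density is bounded below on $[-X,X]$. So the exceptional events in (10) remain negligible after conditioning on $\zeta=x$ and integrating over that interval. Comparing with (11), and letting $k\to\infty$ and then $r\to\infty$, we find
$$2X\gamma J_{l+1}\sqrt{n/2}\,\big(|D|-C\sqrt\eta\big)\le C .$$
Let $X\to\infty$ and then $\eta\to0$. It follows that $D=0$ for all $R,\mu,\nu$.

Sign changes now give $w_\mu w_\nu=0$ for $\mu\ne\nu$. Transpositions give $w_\mu^2=w_\nu^2$. As $p\ge2$, we conclude that $w=0$. ∎

### 2.2 The robust scenario

*Proof of (b).* Take $y=0$ and $\beta\ge1$. Divide a block $B$ according to the sign of $\xi_i^1\xi_i^2$. Let $u$ and $v$ be the sums of $\xi_i^1S_i$ over the two classes. Then $M_B=(u+v,u-v)$ and $|M_B|^2=2(u^2+v^2)$.

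Thus $S=\xi^1$ maximizes $|m_B|^2$ in every block at once, and the maximum is at least $1$. Compare the Gibbs measure with this configuration in the variational principle. By (A2), the Hebbian energy deficit per site is at most $C(\gamma+\beta^{-1})$. Every level contributes a nonnegative amount to this deficit, so
$$\rho_l\ge1-C2^{l\varepsilon}(\gamma+\beta^{-1}).$$

Since $\varepsilon<1/2$, the bounds of Lemma 2 are summable. Given $\eta>0$, first fix $l$ so that $\rho_l-\rho_k\le\eta$ for all $k>l$. Then take $\gamma$ and $\beta^{-1}$ small enough that $\rho_k\ge1-2\eta$.

For the whole network, $\|m\|_1=2\max(|u|,|v|)/N$, which is at most $1+o(1)$ by the law of large numbers. Since $|m|^2\le\|m\|_\infty\|m\|_1$, Lemma 1 gives $m^*\ge1-2\eta$. ∎

## 3. Outlooks and conclusions

The capacity of the hierarchical network is governed by the decay exponent and not by the number of neurons. The mean-field picture of [4] is asymptotically exact when $p\ll(2\sigma-1)^{-2}$. The signal-to-noise scale of [6] is the correct one for any prescribed overlap, although weak retrieval continues beyond it. Serial and parallel retrieval have the same spontaneous overlap, and so the same capacity.

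Several questions remain open.

- The load in Theorem 4 depends on the temperature. Uniformly in the temperature we have proved only the power-law bound of Theorem 2, whose exponent is not optimized.
- Theorem 5(a) needs continuous noise. We expect the patterns themselves to play the same role when $p\ge3$, but we have not proved this.
- All our statements concern equilibrium. They do not estimate the lifetime of a parallel state after its stimuli are removed.

## Appendix A: Standard estimates

**(A1) Gram matrices.** If $Z$ is an $n\times p$ matrix of independent signs, then
$$\mathbb E\|ZZ^{\mathsf T}-pI\|\le C(\sqrt{np}+n)$$
[16, Theorem 4.6.1]. In particular $\mathbb E\|Z\|^2\le C(n+p)$, and for a block of size $n$,
$$\mathbb E\max_S\big||m_B|^2-p/n\big|\le C\big(\sqrt{p/n}+1\big).$$

**(A2) Maxima of the noise.** For sets of sizes $n\le n'$, the Gaussian maximal inequality gives
$$\mathbb E\max_S\Big|\sum_{i,j}g_{ij}S_iS_j\Big|\le Cn'\sqrt n,$$
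where $i$ ranges over one set and $j$ over the other. So the noise of level $l$ contributes at most $C\gamma2^{-l(1/2+\varepsilon)}$ per site.

**(A3) Concentration.** Changing one vector $\xi_i$ changes $F_k(y)$ by at most $2(pc_0+\|y\|_1)$. As a function of $g$, it is $C\sqrt N$-Lipschitz. By the bounded-difference and Gaussian concentration inequalities [17], $F_k(y)$ is subgaussian with variance proxy $v=CN(pc_0+\|y\|_1)^2$.

The expected maximum of $\mathcal N$ such variables exceeds their largest mean by at most $\sqrt{2v\log\mathcal N}$. Concentration on the scale $\sqrt N$ persists if the term $sW$ of Section 2.1 is added, since changing $\xi_i$ changes $W$ by at most $2\sqrt p$.

**(A4) Integration by parts for a sign.** Suppose the Gibbs weight is $e^{\beta(\tau Y(S)+V(S))}$, where $\tau$ is a fair sign independent of $(Y,V)$ and $\beta|Y|\le\kappa$. Then
$$\beta e^{-4\kappa}\,\mathbb E\operatorname{Var}Y\le\mathbb E\,\tau\langle Y\rangle\le\beta e^{4\kappa}\,\mathbb E\langle Y^2\rangle .$$
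Indeed, replace $\tau$ by $t\in[-1,1]$. The average of $\tau\langle Y\rangle$ over $\tau$ equals $\frac\beta2\int_{-1}^1\operatorname{Var}_tY\,dt$. Any two of these measures have density ratio at most $e^{4\kappa}$.
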